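\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\FF}{{\mathcal F}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Reflected BSDEs without Mokobodzki's condition]
{Reflected BSDEs and Dynkin games without Mokobodzki's condition: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
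Klimsiak and Rzymowski proved that a reflected BSDE with two c\`adl\`ag barriers
of class (D), a monotone driver and $L^1$ data has a unique solution, even when
no semimartingale lies between the barriers. They also proved that this solution
is the limit of the penalty schemes and the value of a nonlinear Dynkin game.
We give a short proof of this theorem under the same assumptions. The only result
on BSDEs that we quote is the solvability of the non-reflected equation.
Existence follows from one application of It\^o's formula, which compares a
penalized solution with a semimartingale lying above the lower barrier. We never
pass to the limit in the control processes or in the reflecting terms.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $B$ be a $d$-dimensional Brownian motion on a complete probability space
$(\Omega,\FF,\mathbb P)$, let $\mathbb F=(\FF_t)$ be its augmented filtration,
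and let $T>0$. We write $\TT$ for the set of stopping times with values in
$[0,T]$, and $\TT_\theta:=\{\tau\in\TT:\tau\ge\theta\}$.

\subsection{Reflected BSDEs without Mokobodzki's condition}
The data are an $\FF_T$-measurable variable $\xi$, two barriers $L,U$, and a driver
$f:\Omega\times[0,T]\times\mathbb R\times\mathbb R^d\to\mathbb R$ that is
progressively measurable for fixed $(y,z)$. Our hypotheses are those of \cite{KR}.
For some $\lambda,\gamma\ge0$, $\mu\in\mathbb R$, $\kappa\in[0,1)$ and some
progressively measurable $g\ge0$ with $\E\int_0^Tg_t\,dt<\infty$:
\begin{enumerate}
\item[(H1)] $|f(t,y,z)-f(t,y,z')|\le\lambda|z-z'|$;
\item[(H2)] $y\mapsto f(t,y,z)-\mu y$ is non-increasing;
\item[(H3)] $y\mapsto f(t,y,z)$ is continuous;
\item[(H4)] $\int_0^T|f(t,y,0)|\,dt<\infty$ a.s. for each $y$;
\item[(H5)] $\E|\xi|+\E\int_0^T|f(t,0,0)|\,dt<\infty$;
\item[(Z)] $|f(t,y,z)-f(t,y,0)|\le\gamma(g_t+|y|+|z|)^\kappa$;
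\item[(B)] $L\le U$ are adapted, c\`adl\`ag and of class (D), and $L_T\le\xi\le U_T$.
\end{enumerate}

Let $X$ be a c\`adl\`ag semimartingale on a stochastic interval $[\alpha,\beta]$.
It can be written in exactly one way as
\begin{equation}\label{eq.dec}
dX_t=-f(t,X_t,Z^X_t)\,dt-dR^X_t+Z^X_t\,dB_t,
\end{equation}
where $\int_\alpha^\beta|Z^X_t|^2dt<\infty$ and $R^X$ is an adapted c\`adl\`ag
process of finite variation with $R^X_\alpha=0$. The $dt$-term is pathwise
integrable by (H1), (H2) and (H4). Let $R^X=R^{X,+}-R^{X,-}$ be the Jordan
decomposition. For $\alpha\in\TT$ put
\[
\Sigma_\alpha(L,U):=\{\beta\in\TT_\alpha:\ L\le X\le U\text{ on }[\alpha,\beta]
\text{ for some c\`adl\`ag semimartingale }X\}.
\]
Mokobodzki's condition, which we do not assume, says that $T\in\Sigma_0(L,U)$.
The following notion comes from \cite[Section 1.4]{KR}.

\begin{definition}\label{def}
An adapted c\`adl\`ag process $Y$ is a solution to RBSDE$(\xi,f,L,U)$ if $Y_T=\xi$,
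$L\le Y\le U$, and, whenever $\alpha\in\TT$ and $\beta\in\Sigma_\alpha(L,U)$,
$Y$ is a semimartingale on $[\alpha,\beta]$ with
\begin{equation}\label{eq.min}
\int_\alpha^\beta(Y_{t-}-L_{t-})\,dR^{Y,+}_t
=\int_\alpha^\beta(U_{t-}-Y_{t-})\,dR^{Y,-}_t=0.
\end{equation}
\end{definition}

Equations with one barrier have their usual meaning. Let $Y$ be a c\`adl\`ag
semimartingale on $[0,T]$ with $Y_T=\xi$. Then $(Y,Z^Y,A)$ solves
$\overline{\rm R}$BSDE$(\xi,f,U)$ if $Y\le U$, $A=-R^Y$ is non-decreasing and
$\int_0^T(U_{t-}-Y_{t-})\,dA_t=0$. Likewise, $(Y,Z^Y,K)$ solves
$\underline{\rm R}$BSDE$(\xi,f,L)$ if $Y\ge L$, $K=R^Y$ is non-decreasing and
$\int_0^T(Y_{t-}-L_{t-})\,dK_t=0$.

The associated Dynkin game has the payoff
\[
J(\tau,\sigma):=L_\tau\mathbf1_{\{\tau\le\sigma,\tau<T\}}
+U_\sigma\mathbf1_{\{\sigma<\tau\}}+\xi\mathbf1_{\{\tau=\sigma=T\}},
\]
evaluated by the nonlinear expectation $\E^f$ (see Section \ref{s3}). Its upper
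and lower values are
\[
\overline V(\theta):=\essinf_{\sigma\in\TT_\theta}\esssup_{\tau\in\TT_\theta}
\E^f_{\theta,\tau\wedge\sigma}J(\tau,\sigma),\qquad
\underline V(\theta):=\esssup_{\tau\in\TT_\theta}\essinf_{\sigma\in\TT_\theta}
\E^f_{\theta,\tau\wedge\sigma}J(\tau,\sigma).
\]

\subsection{Main result}
We give a new proof of the following theorem of Klimsiak and Rzymowski
\cite[Theorems 7.5 and 8.5]{KR}. For $n,m\ge0$ let
\[
f_{n,m}(t,y,z):=f(t,y,z)+n(L_t-y)^+-m(y-U_t)^+.
\]

\begin{theorem}\label{th.main}
Assume \textnormal{(H1)--(H5), (Z), (B)}. Then \textnormal{RBSDE}$(\xi,f,L,U)$ has
exactly one solution $Y$ of class \textnormal{(D)}, and
$Y_\theta=\overline V(\theta)=\underline V(\theta)$ for all $\theta\in\TT$.
Moreover, the following hold, with convergence for all $t\in[0,T]$ outside one
null set.
\begin{enumerate}
\item[(i)] If $\xi_n\in L^1(\FF_T)$ and $\xi_n\nearrow\xi$, then
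$\overline{\rm R}$\textnormal{BSDE}$(\xi_n,f_{n,0},U)$ has a unique solution
$(\bar Y^n,\bar Z^n,\bar A^n)$ with $\bar Y^n$ of class \textnormal{(D)}. We have
$\bar Y^n_t\nearrow Y_t$ and $d\bar A^n\le d\bar A^{n+1}$.
\item[(ii)] If $\xi_n\in L^1(\FF_T)$ and $\xi_n\searrow\xi$, then
$\underline{\rm R}$\textnormal{BSDE}$(\xi_n,f_{0,n},L)$ has a unique solution
$(\tilde Y^n,\tilde Z^n,\tilde K^n)$ with $\tilde Y^n$ of class \textnormal{(D)}.
We have $\tilde Y^n_t\searrow Y_t$ and $d\tilde K^n\le d\tilde K^{n+1}$.
\item[(iii)] The non-reflected BSDE with data $(\xi,f_{n,n})$ has a unique solution
$(Y^n,Z^n)$ with $Y^n$ of class \textnormal{(D)}, and $Y^n_t\to Y_t$.
\item[(iv)] If $\Delta L\ge0$ and $\Delta U\le0$ on $(0,T]$, then $Y$ is continuous
and the convergence in \textnormal{(i)--(iii)} is a.s. uniform on $[0,T]$.
\end{enumerate}
\end{theorem}

\subsection{Idea of the proof}
We define $Y$ as a pointwise limit of solutions $Y^{n,m}$ to non-reflected equations
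with drivers $f_{n,m}$. Take any semimartingale $X\ge L$. Where $Y^{n,m}>X$, the
lower penalty vanishes and the upper one has a favorable sign. Hence
$(\eta+(Y^{n,m}-X)^+)^2$ is a submartingale, up to a correction that contains
neither the penalties nor the control process $Z^{n,m}$ (Lemma \ref{lm.key}). This
property passes to the limit by dominated convergence. We use it with three
choices of $X$.
\begin{itemize}
\item A step process close to the barrier shows that $Y$ is c\`adl\`ag and that
$L\le Y\le U$.
\item A semimartingale between the barriers on $[\alpha,\beta]$ shows that $Y$ is a
semimartingale on $[\alpha,\beta]$.
\item The choice $X=Y-\eta$, with $\eta\to0$, identifies the driver and gives
\eqref{eq.min}.
\end{itemize}
A comparison lemma then shows that every solution is the value of the game, which
proves uniqueness. The equations with one barrier are special cases of the same
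construction.

\subsection{Related literature}
Reflected BSDEs go back to El Karoui et al. \cite{EKPPQ} (1997) for one barrier and
to Cvitani\'c and Karatzas \cite{CK} (1996) for two. Linear games without
Mokobodzki's condition were solved by Stettner \cite{St} (1982) and by Lepeltier and
Maingueneau \cite{LM} (1984). Hamad\`ene and Hassani \cite{HH} (2005) introduced
local solutions and obtained them from the two monotone penalty schemes. Klimsiak
\cite{K21} (2021) treated general filtrations and drivers independent of $z$. The
recent note \cite{KR26} (2026) characterizes Mokobodzki's condition quantitatively,
quoting the existence theory for $f=0$.

The only proof of Theorem \ref{th.main} known to us is the one in \cite{KR}. It
builds on the theory of semimartingale solutions with one and two barriers: existence
and penalization from \cite{K13}, and the game representation from \cite{KR22}. For
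the regularity of paths it uses the intervals and results of \cite{K21}, together
with the structure theorem for Mokobodzki's intervals \cite[Theorem 6.3]{KR}. We use
none of these results. We also avoid Peng's monotonic limit theorem \cite{Peng}, the
usual tool for passing to the limit in the driver.

Several of our ingredients are borrowed. Comparing with a semimartingale between the
barriers is the standard way to bound penalty terms, as in \cite{K13}. Describing a
solution by inequalities against test processes is familiar from variational
inequalities; see \cite{PR} for BSDEs. What we add is that one such inequality yields
the whole existence theorem. Lemma \ref{lm.comp} is essentially known (compare
\cite[Appendix A]{KR}). Our proof of it follows the two-step plan of the uniqueness
proof in \cite{BDHPS}, with a test function in the spirit of \cite{FHT}. Section
\ref{s6} is the classical verification argument with the $\ve$-optimal times of
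\cite{LM}; for nonlinear expectations see \cite{DQS,GIOQ,KR}. The use of Tanaka's
formula on a contact set in Section \ref{s7} goes back to \cite{EKPPQ}. Parts (iii)
and (iv) are deduced from the monotone schemes as in \cite{KR}.

\subsection{Organization of the paper}
Section \ref{s2} lists the textbook facts that we use. Sections \ref{s3} and \ref{s4}
contain the comparison lemma and a reformulation of \eqref{eq.min}. Existence is proved
in Section \ref{s5}, the game representation and uniqueness in Section \ref{s6}, and
parts (i)--(iv) in Section \ref{s7}. Section \ref{s8}, which is not needed for
Theorem \ref{th.main}, recovers the saddle point and the maximal intervals of
\cite{KR}. We do not discuss the maximal saddle points of \cite[Section 10]{KR}.

\section{Basic notation}\label{s2}

All semimartingales are c\`adl\`ag, $\int_\alpha^\beta$ means $\int_{(\alpha,\beta]}$,
and $|R|_t$ is the variation of $R$ up to time $t$. A process $X$ is a semimartingale
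(a submartingale, etc.) on $[\alpha,\beta]$ if
$t\mapsto X_{(t\vee\alpha)\wedge\beta}-X_\alpha$ is one. We write $dX\ge dX'$ if
$X-X'$ is non-decreasing. A \emph{chain} is a non-decreasing sequence
$(\zeta_j)\subset\TT$ such that a.s. $\zeta_j=T$ for all large $j$. We use four
standard facts.

\smallskip
(F1) In the Brownian filtration, local martingales are stochastic integrals with
respect to $B$, and adapted c\`adl\`ag processes are predictable. Consequently, a local
submartingale of finite variation is non-decreasing. Also, every adapted c\`adl\`ag
process is locally bounded, that is, bounded on each $[0,\zeta_j]$ for some chain.

\smallskip
(F2) An adapted c\`adl\`ag process of class (D) is dominated in absolute value by a
martingale \cite[Appendix I, Theorem 24]{DM}.

\smallskip
(F3) A bounded optional process $S$ is a \emph{strong submartingale} if
$S_\sigma\le\E(S_\tau|\FF_\sigma)$ for all $\sigma\le\tau$ in $\TT$. By Mertens'
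theorem, almost all its paths have left and right limits and satisfy $S_t\le S_{t+}$
for $t<T$ \cite[Appendix I, Theorems 4 and 20]{DM}.

\smallskip
(F4) Let $\phi$ be convex on $\mathbb R$, constant on $(-\infty,0]$ and $C^2$ on
$[0,\infty)$. Put $\phi'=\phi''=0$ on $(-\infty,0]$, and
\[
\psi(x,r):=\int_0^1\phi'(x-ur)\,du\ge0.
\]
Thus $\psi(x,0)=\phi'(x)$ and $r\psi(x,r)=\phi(x)-\phi(x-r)$. Suppose that
$dD=-a\,dt+\delta\,dB+dR$ with $R$ c\`adl\`ag of finite variation. The Meyer--It\^o
formula \cite[Theorem IV.70]{Pr}, with the local time at zero dropped, gives
\begin{equation}\label{eq.ito}
d\phi(D)\ge\big(\tfrac12\phi''(D)|\delta|^2-\phi'(D)a\big)\,dt
+\psi(D,\Delta R)\,dR+\phi'(D)\delta\,dB.
\end{equation}

\section{Backward SDEs}\label{s3}

The following is the only result on BSDEs that we quote. It is due to Briand et al.
\cite[Theorems 6.2 and 6.3]{BDHPS}. For the one-dimensional version under the almost
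sure condition (H4), see \cite[Section 4]{Fan}.

\begin{theorem}\label{th.bsde}
Under \textnormal{(H1)--(H5), (Z)} there is a unique progressively measurable pair
$(P,Z)$ such that $P$ is continuous and of class \textnormal{(D)},
$\E(\int_0^T|Z_t|^2dt)^{q/2}<\infty$ for all $q\in(0,1)$, and
\[
P_t=\xi+\int_t^Tf(s,P_s,Z_s)\,ds-\int_t^TZ_s\,dB_s,\qquad t\in[0,T].
\]
\end{theorem}

For $\alpha\le\beta$ in $\TT$ and $\hat\xi\in L^1(\FF_\beta)$, one sets
$\E^f_{\alpha,\beta}\hat\xi:=P_\alpha$, where $P$ corresponds to the data
$(\hat\xi,f\mathbf1_{[0,\beta]})$.

\begin{remark}\label{rem.red}
(a) If $\mu>0$, multiply $Y,Z,dR,L,U$ by $e^{\mu t}$ and the terminal values by
$e^{\mu T}$, and replace $f$ by $e^{\mu t}f(t,e^{-\mu t}y,e^{-\mu t}z)-\mu y$. This
preserves the hypotheses and the conclusions of Theorem \ref{th.main}. So from now on
$\mu=0$, that is, \emph{$f$ is non-increasing in $y$}. Replacing $g$ by $g+1$, we may
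also take $\kappa>0$.

(b) The substitution of $(-Y,-\xi,-f(t,-y,-z),-U,-L)$ for $(Y,\xi,f,L,U)$ preserves the
hypotheses and exchanges the barriers. The words ``by symmetry'' refer to it.
\end{remark}

We call a semimartingale $Y$ on $[\alpha,\beta]$ a \emph{subsolution} there if
$dR^Y\le0$, and a \emph{supersolution} if $dR^Y\ge0$. No moments of $Z^Y$ or $R^Y$ are
required.

\begin{lemma}\label{lm.comp}
Let $Y$ be of class \textnormal{(D)}, $\hat\xi\in L^1(\FF_\beta)$ and $c\ge0$. If $Y$
is a subsolution on $[\alpha,\beta]$ and $Y_\beta\le\hat\xi+c$, then
$Y_\alpha\le\E^f_{\alpha,\beta}\hat\xi+c$. If $Y$ is a supersolution on
$[\alpha,\beta]$ and $Y_\beta\ge\hat\xi-c$, then
$Y_\alpha\ge\E^f_{\alpha,\beta}\hat\xi-c$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first claim. On $[\alpha,\beta]$ put
$P:=\E^f_{\cdot,\beta}\hat\xi$, $D:=Y-P-c$ and $\delta:=Z^Y-Z^P$. Then $D_\beta\le0$ and
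$dD=-a\,dt+\delta\,dB-dR^Y$, where $a:=f(\cdot,Y,Z^Y)-f(\cdot,P,Z^P)$. On $\{D>0\}$ we
have $Y>P$, so
\begin{equation}\label{eq.a}
a\le f(\cdot,P,Z^Y)-f(\cdot,P,Z^P)\le\min\{\lambda|\delta|,\ h+\gamma|\delta|^\kappa\},
\qquad h:=2\gamma(g+|P|+|Z^P|)^\kappa.
\end{equation}

We first show that $\sup_{[\alpha,\beta]}D^+\in L^p$ for $1<p<1/\kappa$. Take
$\phi(x)=2x^++1-(1+x^+)^\kappa$. For $x>0$ we have $1\le\phi'(x)\le2$ and
$\phi''(x)=\kappa(1-\kappa)(1+x)^{\kappa-2}$. Choose $C$ such that
$2\gamma u^\kappa\le\frac12\kappa(1-\kappa)u^2+C$ for all $u\ge0$. Taking
$u=|\delta|/(1+D^+)$ and using \eqref{eq.a}, we get
\[
\phi'(D)a-\tfrac12\phi''(D)|\delta|^2\le 2h+C(1+D^+)^\kappa=:k.
\]
By H\"older's inequality,
\[
H:=\int_\alpha^\beta k_t\,dt
\le C'\Big(\int_\alpha^\beta(1+g_t+|P_t|+D^+_t+|Z^P_t|)\,dt\Big)^\kappa.
\]
The last integral has finite moments of all orders $q<1$, so $H\in L^p$. By
\eqref{eq.ito}, $\phi(D)+\int_\alpha^\cdot k_t\,dt$ is a local submartingale on
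$[\alpha,\beta]$. It is of class (D), so it is a submartingale. Therefore
$D_t^+\le\phi(D_t)\le\E(H|\FF_t)$ on $[\alpha,\beta]$, and Doob's inequality gives
$\sup_{[\alpha,\beta]}D^+\in L^p$.

Now let $b:=\lambda\delta/|\delta|$ on $[\alpha,\beta]\cap\{\delta\ne0\}$, and $b:=0$
elsewhere. By \eqref{eq.ito} with $\phi(x)=x^+$ and by \eqref{eq.a},
\[
dD^+\ge\mathbf1_{\{D>0\}}\delta\,(dB-b\,dt).
\]
Thus $D^+$ is a local submartingale under the Girsanov measure $\mathbb Q$ that makes
$B-\int_0^\cdot b_t\,dt$ a Brownian motion. Since $b$ is bounded, $d\mathbb Q/d\mathbb P$
has all moments, so $\sup_{[\alpha,\beta]}D^+\in L^1(\mathbb Q)$. Hence
$D^+_\alpha\le\E_{\mathbb Q}(D^+_\beta|\FF_\alpha)=0$.
\end{proof}

In particular, the solution in Theorem \ref{th.bsde} is unique among all solutions with
first component of class (D).

\section{Mokobodzki's condition on stochastic intervals}\label{s4}

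\begin{lemma}\label{lm.step}
For each $\ve>0$ there is a semimartingale $X^\ve$ with $L\le X^\ve\le L+\ve$. If
$\alpha\le\beta$ and $U-L\ge\ve$ on $[\alpha,\beta)$, then $\beta\in\Sigma_\alpha(L,U)$.
\end{lemma}

\begin{proof}
Let $\rho_0:=0$ and $\rho_{j+1}:=\inf\{t\in(\rho_j,T]:|L_t-L_{\rho_j}|\ge\ve/2\}$, with
$\inf\emptyset=\infty$. Since $L$ is c\`adl\`ag, only finitely many $\rho_j$ are finite
on each path. Put $X^\ve:=L_{\rho_j}+\ve/2$ on $[\rho_j,\rho_{j+1})$. This process is
adapted, c\`adl\`ag and of finite variation. For the second claim use
$X^\ve\mathbf1_{[0,\beta)}+L_\beta\mathbf1_{[\beta,T]}$.
\end{proof}

For an adapted c\`adl\`ag process $Y$ with $L\le Y\le U$, and for $\theta\in\TT$ and
$\ve>0$, let
\[
\tau^\ve_\theta:=\inf\{t\ge\theta:Y_t\le L_t+\ve\}\wedge T,\qquad
\sigma^\ve_\theta:=\inf\{t\ge\theta:Y_t\ge U_t-\ve\}\wedge T.
\]
By Lemma \ref{lm.step},
\begin{equation}\label{eq.in}
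\tau^\ve_\theta,\ \sigma^\ve_\theta\in\Sigma_\theta(L,U).
\end{equation}
Moreover, on every path,
\begin{equation}\label{eq.cover}
\{t\in(0,T]:Y_{t-}>L_{t-}\}=\bigcup_{q,\ve}\,(q,\tau^\ve_q],
\end{equation}
where $q\in[0,T)$ and $\ve>0$ run over the rationals.

\begin{lemma}\label{lm.char}
Let $Y$ be adapted and c\`adl\`ag, with $L\le Y\le U$ and $Y_T=\xi$. Suppose that $Y$ is
a semimartingale on $[\alpha,\beta]$ whenever $\beta\in\Sigma_\alpha(L,U)$. Then $Y$
solves \textnormal{RBSDE}$(\xi,f,L,U)$ if and only if, for all $\theta\in\TT$ and
$\ve>0$, it is a subsolution on $[\theta,\tau^\ve_\theta]$ and a supersolution on
$[\theta,\sigma^\ve_\theta]$.
\end{lemma}

\begin{proof}
On $(\theta,\tau^\ve_\theta]$ we have $Y_--L_-\ge\ve$. So for a solution, \eqref{eq.in}
and \eqref{eq.min} give $dR^{Y,+}=0$ there. Conversely, let
$\beta\in\Sigma_\alpha(L,U)$. The decomposition \eqref{eq.dec} is unique, so the measures
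$dR^Y$ attached to two intervals agree on their intersection. By \eqref{eq.cover},
$dR^{Y,+}$ does not charge $(\alpha,\beta]\cap\{Y_->L_-\}$. The upper barrier is treated
by symmetry.
\end{proof}

\section{Non-semimartingale solutions}\label{s5}

Fix $\xi_n\in L^1(\FF_T)$ with $\xi_n\nearrow\xi$; the constant sequence is allowed. By
(B), the data $(\xi_n,f_{n,m})$ satisfy (H1)--(H5) and (Z), with $\mu=0$. Put
\[
Y^{n,m}:=\E^{f_{n,m}}_{\cdot,T}\,\xi_n,\qquad n,m\ge1.
\]

\begin{lemma}\label{lm.bound}
$Y^{n,m}$ is non-decreasing in $n$ and non-increasing in $m$. There are continuous
semimartingales $\underline W\le\overline W$ of class \textnormal{(D)} such that $L$, $U$
and all $Y^{n,m}$ lie between them.
\end{lemma}

\begin{proof}
The process $Y^{n,m}$ is a subsolution for $f_{n+1,m}$ and a supersolution for
$f_{n,m+1}$, so monotonicity follows from Lemma \ref{lm.comp}. By (F2) there is a
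martingale $M\ge|L|+|U|$ with $M_T\ge|\xi_1|$. Then $M_T\ge|\xi_n|$ for all $n$. The
drivers $f\vee0$ and $f\wedge0$ satisfy the same hypotheses as $f$, so we may put
\[
\overline W:=\E^{f\vee0}_{\cdot,T}M_T,\qquad \underline W:=\E^{f\wedge0}_{\cdot,T}(-M_T).
\]
The process $\overline W$ is a supermartingale, so $\overline W\ge M\ge U\ge L$. Hence
$f_{n,m}\le f\vee0$ along $\overline W$. Thus $\overline W$ is a supersolution for
$f_{n,m}$, and $\overline W\ge Y^{n,m}$ by Lemma \ref{lm.comp}. The argument for
$\underline W$ is symmetric.
\end{proof}

We can therefore define, pointwise, the optional processes
\begin{equation}\label{eq.Y}
\bar Y^n:=\lim_{m\to\infty}Y^{n,m},\qquad Y:=\lim_{n\to\infty}\bar Y^n.
\end{equation}
They are of class (D), and $Y_T=\xi$. In the rest of this section $\eta>0$,
\[
\phi(x):=(\eta+x^+)^2,
\]
and $\psi$ is the corresponding function from (F4).

\begin{lemma}\label{lm.key}
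Let $X$ be a semimartingale on $[\alpha,\beta]$ with $X\ge L$ on $[\alpha,\beta)$. Put
$D:=Y^{n,m}-X$ and
\[
S^{n,m}_t:=\phi(D_t)+\lambda^2\int_\alpha^t\phi(D_s)\,ds
-\int_\alpha^t\psi(D_s,\Delta R^X_s)\,dR^X_s.
\]
Then there is a local martingale $N$ on $[\alpha,\beta]$ such that
\begin{equation}\label{eq.key}
dS^{n,m}\ge m\,\phi'(D)(Y^{n,m}-U)^+\,dt+dN.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z^{n,m}$ be the control process of $Y^{n,m}$, and let $\delta:=Z^{n,m}-Z^X$. Then
$dD=-a\,dt+\delta\,dB+dR^X$ with $a:=f_{n,m}(\cdot,Y^{n,m},Z^{n,m})-f(\cdot,X,Z^X)$. On
$[\alpha,\beta)\cap\{D>0\}$ we have $Y^{n,m}>X\ge L$. Hence, on this set,
\[
a\le\lambda|\delta|-m(Y^{n,m}-U)^+,\qquad
\tfrac12\phi''(D)|\delta|^2-\lambda\phi'(D)|\delta|
=|\delta|^2-2\lambda(\eta+D)|\delta|\ge-\lambda^2\phi(D).
\]
Now apply \eqref{eq.ito}.
\end{proof}

\begin{theorem}\label{th.ex}
The process $Y$ defined by \eqref{eq.Y} is a solution to
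\textnormal{RBSDE}$(\xi,f,L,U)$.
\end{theorem}

\begin{proof}
Below, ``the limit'' means $\lim_n\lim_m$. We use only dominated convergence and the fact
that both indices tend to infinity. So every argument has a symmetric counterpart for
semimartingales $X\le U$.

Let $X$ be as in Lemma \ref{lm.key}. Extend $X$ and $|R^X|$ by zero before $\alpha$, and
keep them constant after $\beta$. By (F1) there is a chain $(\zeta_j)$ such that
$\underline W$, $\overline W$, $X$ and $|R^X|$ are bounded on each $[0,\zeta_j]$. All the
properties to be proved are local, so we stop at $\zeta=\zeta_j$. Then $D$,
$\psi(D,\Delta R^X)$ and $S^{n,m}$ are bounded \emph{uniformly in $n,m$}, and $S^{n,m}$ is
a submartingale by \eqref{eq.key}. Consequently, for some $C$ independent of $n,m$, the
process $\phi(D_t)+C(t+|R^X|_t)$ is a submartingale. The optional sampling inequality
passes to the limit, so
\begin{equation}\label{eq.sub}
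\phi(Y_t-X_t)+C(t+|R^X|_t),\ \text{stopped at }\zeta,
\text{ is a strong submartingale on }[\alpha,\beta].
\end{equation}

\smallskip
\textbf{Step 1.} \emph{$Y$ is c\`adl\`ag and $L\le Y\le U$.}
Take $[\alpha,\beta]=[0,T]$, $\eta=1$, and $X=X^\ve$ from Lemma \ref{lm.step}. Note that
$Y\vee X=X+\sqrt{\phi(Y-X)}-1$. By \eqref{eq.sub} and (F3), the process $Y\vee X^\ve$ has
one-sided limits and does not exceed its right limit. As $\ve\to0$ it converges uniformly
to $Y\vee L$, which therefore has the same two properties.

Where $Y^{n,m}>U+\ve$ we have $D>0$, and so $\phi'(D)\ge2$. Thus \eqref{eq.key} gives
\[
2m\,\E\int_0^\zeta(Y^{n,m}_t-U_t-\ve)^+dt\le\E(S^{n,m}_\zeta-S^{n,m}_0),
\]
and the right-hand side is bounded in $n,m$. Passing to the limit, and then letting
$j\to\infty$ and $\ve\to0$, we get $Y\le U$ $dt\otimes\mathbb P$-a.e. Since $U$ is
right-continuous, a.s.
\[
Y_t\le(Y\vee L)_{t+}\le U_t\qquad\text{for all }t<T.
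\]
By symmetry, $Y_t\ge(Y\wedge U)_{t+}\ge L_t$ for all $t<T$. Together with $Y_T=\xi$, this
gives $Y=Y\vee L=Y\wedge U$. Hence $Y$ has one-sided limits, and $Y_t\le Y_{t+}\le Y_t$.

\smallskip
\textbf{Step 2.} \emph{$Y$ is a semimartingale on $[\alpha,\beta]$ if
$\beta\in\Sigma_\alpha(L,U)$.}
Take $\eta=1$ and a semimartingale $X$ that lies between the barriers on $[\alpha,\beta]$.
By Step 1 the submartingale in \eqref{eq.sub} is c\`adl\`ag, so $\phi(Y-X)$ is a
semimartingale on $[\alpha,\beta]$. Since $\phi\ge1$, the same is true of
$(Y-X)^+=\sqrt{\phi(Y-X)}-1$. By symmetry it is true of $(X-Y)^+$, and hence of $Y$.

\smallskip
\textbf{Step 3.} \emph{$Y$ is a subsolution on $[\theta,\tau^\ve_\theta]$.}
By \eqref{eq.in} and Step 2, $Y$ is a semimartingale on this interval. For $0<\eta<\ve$ we
may therefore take $[\alpha,\beta]=[\theta,\tau^\ve_\theta]$ and $X=Y-\eta$. In the limit
$D_t\to\eta$ for every $t$ in the interval. For each $r$, the function $\psi(\cdot,r)$ is
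non-decreasing and continuous at $\eta$. So the limit of $S^{n,m}$ is
\[
4\eta^2+4\lambda^2\eta^2(t-\theta)-\int_\theta^t\psi(\eta,\Delta R^X_s)\,dR^X_s.
\]
Stopped at $\zeta$, this is a submartingale of finite variation. By (F1) it is
non-decreasing, that is,
\[
\psi(\eta,\Delta R^X)\,dR^X\le4\lambda^2\eta^2\,dt.
\]
The factor $\psi(\eta,\Delta R^X)$ is strictly positive, and it equals $\phi'(\eta)=4\eta$
for all but countably many $t$. Dividing by it, we get $dR^X\le\lambda^2\eta\,dt$. Since
$dX=dY$, \eqref{eq.dec} turns this into
\[
dR^Y_t\le\big(\lambda^2\eta+f(t,Y_t-\eta,Z^Y_t)-f(t,Y_t,Z^Y_t)\big)\,dt
\qquad\text{on }(\theta,\tau^\ve_\theta].
\]
The bracket is pathwise integrable, and by (H2) and (H3) it decreases to $0$ as
$\eta\searrow0$. Hence $dR^Y\le0$.

\smallskip
By symmetry, $Y$ is a supersolution on $[\theta,\sigma^\ve_\theta]$. Lemma \ref{lm.char}
completes the proof.
\end{proof}

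\section{Nonlinear Dynkin games}\label{s6}

\begin{theorem}\label{th.game}
Every solution $Y$ of class \textnormal{(D)} to \textnormal{RBSDE}$(\xi,f,L,U)$ satisfies
$Y_\theta=\overline V(\theta)=\underline V(\theta)$ for all $\theta\in\TT$. In particular,
there is only one such solution.
\end{theorem}

\begin{proof}
Let $\tau,\sigma\in\TT_\theta$ and $\ve>0$. By right-continuity,
$Y_{\tau^\ve_\theta}\le L_{\tau^\ve_\theta}+\ve$ on $\{\tau^\ve_\theta<T\}$, and
$Y_{\sigma^\ve_\theta}\ge U_{\sigma^\ve_\theta}-\ve$ on $\{\sigma^\ve_\theta<T\}$. Since
$L\le Y\le U$ and $Y_T=\xi$, it follows that
\[
Y_{\tau^\ve_\theta\wedge\sigma}\le J(\tau^\ve_\theta,\sigma)+\ve,\qquad
Y_{\tau\wedge\sigma^\ve_\theta}\ge J(\tau,\sigma^\ve_\theta)-\ve.
\]
Lemmas \ref{lm.char} and \ref{lm.comp} now give
\[
\E^f_{\theta,\tau\wedge\sigma^\ve_\theta}J(\tau,\sigma^\ve_\theta)-\ve\le Y_\theta
\le\E^f_{\theta,\tau^\ve_\theta\wedge\sigma}J(\tau^\ve_\theta,\sigma)+\ve.
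\]
Hence $\overline V(\theta)-\ve\le Y_\theta\le\underline V(\theta)+\ve$. It remains to let
$\ve\to0$ and to recall that $\underline V(\theta)\le\overline V(\theta)$.
\end{proof}

\section{Convergence of the penalty schemes}\label{s7}

\begin{proof}[Proof of Theorem \ref{th.main}]
Existence, uniqueness and the game representation are Theorems \ref{th.ex} and
\ref{th.game}. In particular, the limit $Y$ in \eqref{eq.Y} does not depend on the sequence
$(\xi_n)$.

(i) Let $\bar Y^n$ be given by \eqref{eq.Y}, so that $\bar Y^n\nearrow Y$. Fix $n$ and put
$L':=\underline W-1$. The data $(\xi_n,f_{n,0},L',U)$ satisfy our hypotheses. Since
$Y^{n,m}>L'$, a penalty at $L'$ is never active, and the penalized solutions for these data
are again the processes $Y^{n,m}$, $m\ge1$. By Theorem \ref{th.ex}, $\bar Y^n$ solves
RBSDE$(\xi_n,f_{n,0},L',U)$. Now $L'$ is a semimartingale, so $T\in\Sigma_0(L',U)$. As
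$\bar Y^n\ge L'+1$, condition \eqref{eq.min} shows that there is no reflection at $L'$. Thus
we obtain a solution $(\bar Y^n,\bar Z^n,\bar A^n)$ to
$\overline{\rm R}$BSDE$(\xi_n,f_{n,0},U)$. Any two solutions $Y',Y''$ of class (D) to this
equation solve RBSDE$(\xi_n,f_{n,0},(Y'\wedge Y'')-1,U)$, so they coincide by Theorem
\ref{th.game}.

Let $D:=\bar Y^{n+1}-\bar Y^n\ge0$. Tanaka's formula for $D=D^+$ shows that
$\int_0^\cdot\mathbf1_{\{D_{t-}=0\}}\,dD_t$ is non-decreasing. Its martingale part must
vanish, so $\bar Z^{n+1}=\bar Z^n$ a.e. on $\{D_-=0\}$. On this set, therefore,
\[
0\le dD=d\bar A^{n+1}-d\bar A^n-(L-\bar Y^n)^+dt.
\]
The measure $d\bar A^n$ is carried by $\{\bar Y^n_-=U_-\}\subset\{D_-=0\}$. Hence
$d\bar A^n\le d\bar A^{n+1}$.

(ii) This follows from (i) by symmetry.

(iii) Take $\xi_n\equiv\xi$. Then $Y^n=Y^{n,n}$ lies between $\inf_mY^{n,m}=\bar Y^n$ and
$\sup_kY^{k,n}=\tilde Y^n$. Both bounds converge to $Y$.

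(iv) Suppose that $\Delta Y_t<0$. Then $Y_{t-}>Y_t\ge L_t\ge L_{t-}$. By \eqref{eq.cover},
$t$ lies in some $(q,\tau^\ve_q]$, where $\Delta Y=-\Delta R^Y\ge0$ by Lemma \ref{lm.char}.
This is a contradiction. By symmetry $Y$ has no positive jumps either, so it is continuous.
The same argument for the data $(\xi_n,f_{n,0},L',U)$ shows that $\bar Y^n$ is continuous,
and by symmetry so is $\tilde Y^n$. Dini's theorem gives uniform convergence in (i) and
(ii), and hence in (iii).
\end{proof}

\section{Saddle points and maximal Mokobodzki's intervals}\label{s8}

The first result of this section is \cite[Theorem 9.3]{KR}.

\begin{proposition}
Assume that $\Delta L\ge0$ and $\Delta U\le0$ on $(0,T]$. For $\theta\in\TT$ let
$\tau^*:=\inf\{t\ge\theta:Y_t=L_t\}\wedge T$ and
$\sigma^*:=\inf\{t\ge\theta:Y_t=U_t\}\wedge T$. Then $(\tau^*,\sigma^*)$ is a saddle point:
\[
\E^f_{\theta,\tau\wedge\sigma^*}J(\tau,\sigma^*)\le Y_\theta
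\le\E^f_{\theta,\tau^*\wedge\sigma}J(\tau^*,\sigma),\qquad\tau,\sigma\in\TT_\theta.
\]
\end{proposition}

\begin{proof}
Let $\rho:=\tau^*\wedge\sigma$ and $P:=\E^f_{\cdot,\rho}J(\tau^*,\sigma)$, so that
$Y_\rho\le P_\rho$. For $c>0$ put $\beta:=\inf\{t\ge\theta:Y_t\le P_t+c\}\le\rho$. Both $Y$
and $P$ are continuous, so $\beta<\rho$ on $\{\beta>\theta\}$. On this event $Y-L$ is
positive on $[\theta,\beta]$ and has no upward jumps, so it is bounded away from zero there.
Hence a.s. $\tau^{1/j}_\theta\ge\beta$ for all large $j$, and $Y$ is a subsolution on
$[\theta,\beta]$. Lemma \ref{lm.comp} gives
$Y_\theta\le\E^f_{\theta,\beta}P_\beta+c=P_\theta+c$. Letting $c\to0$ proves the second
inequality. The first is proved in the same way.
\end{proof}

The second result is the description of Mokobodzki's intervals stated in
\cite[Section 1.2]{KR}. Its proof needs no BSDEs.

\begin{proposition}
Let $\theta\in\TT$ and $\mathring\theta:=\esssup\Sigma_\theta(L,U)$. There are
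$\sigma_k\in\Sigma_\theta(L,U)$ with $\sigma_k\nearrow\mathring\theta$ such that
$\mathscr M(\theta):=\bigcup_k[\theta,\sigma_k]$ a.s. contains $[\theta,\sigma]$, for each
$\sigma\in\Sigma_\theta(L,U)$. With $\mathscr C:=\bigcup_k\{\sigma_k=\mathring\theta\}$ we
have
\[
L_{\mathring\theta-}=U_{\mathring\theta-}\ \text{ on }\Omega\setminus\mathscr C,\qquad
L_{\mathring\theta}=U_{\mathring\theta}\ \text{ on }\mathscr C\cap\{\mathring\theta<T\}.
\]
\end{proposition}

\begin{proof}
Suppose that $\sigma\in\Sigma_\theta(L,U)$, $\sigma'\in\TT$, and that some semimartingale
lies between the barriers on $[\sigma,\sigma')$. Paste the two semimartingales at $\sigma$,
and use the constant $L_{\sigma\vee\sigma'}$ from time $\sigma\vee\sigma'$ on. This shows that
$\sigma\vee\sigma'\in\Sigma_\theta(L,U)$. In particular, $\Sigma_\theta(L,U)$ is closed under
maxima. So we can choose $\sigma_k\nearrow\mathring\theta$ in it such that $\mathscr C$ is the
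essential union of the events $\{\sigma=\mathring\theta\}$, $\sigma\in\Sigma_\theta(L,U)$.
This proves the first claim.

By Lemma \ref{lm.step} and pasting,
$\sigma_{k,\ve}:=\inf\{t\ge\sigma_k:U_t-L_t\le\ve\}\wedge T$ belongs to $\Sigma_\theta(L,U)$.
Also, $(U-L)_{\sigma_{k,\ve}}\le\ve$ on $\{\sigma_{k,\ve}<T\}$. Outside $\mathscr C$ we have
$\sigma_k\le\sigma_{k,\ve}<\mathring\theta$, and letting $k\to\infty$ gives
$(U-L)_{\mathring\theta-}\le\ve$. On $\{\sigma_k=\mathring\theta<T\}$ we have
$\sigma_{k,\ve}=\mathring\theta$, so $(U-L)_{\mathring\theta}\le\ve$. Now let $\ve\to0$.
\end{proof}

\end{document}
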